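\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\CO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\cone}{Cone}
\DeclareMathOperator{\conv}{Conv}
\DeclareMathOperator{\Spec}{Spec}

\title{Jet ampleness on toric varieties by interpolation on one chart}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A line bundle is $k$-jet ample when its sections solve every interpolation problem of total order $k+1$. Gonz\'alez and Zhu found a criterion for this property on projective toric varieties with arbitrary singularities, which can be read from invariant curves, edge lengths, higher concavity or the Seshadri constant. We give a short direct proof of their theorem, with the same constants and in any characteristic. The monomials of low order on an invariant affine chart interpolate at the points inside the chart, and vanish to the complementary order at all points outside it. No reduction to fixed points is needed, and the value of the Seshadri constant follows from the criterion itself.
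\end{abstract}

\maketitle

\section{Introduction}

This article gives an elementary proof of the jet ampleness criterion of Gonz\'alez and Zhu \cite{GZ}. The notion goes back to Beltrametti, Francia and Sommese \cite{BFS89}. For an integer $k\geq 0$, a Cartier divisor $D$ on a projective variety $X$ is \emph{$k$-jet ample} if the map
\begin{equation}\label{eq.evaluation}
H^0(X,\CO_X(D))\longrightarrow\bigoplus_{i=1}^r H^0\bigl(X,\CO_X(D)\otimes\CO_X/\fm_{x_i}^{k_i}\bigr)
\end{equation}
is onto whenever $x_1,\ldots,x_r$ are distinct closed points and $k_1,\ldots,k_r$ are positive integers with sum $k+1$. The cases $k=0$ and $k=1$ are global generation and very ampleness.

The criterion says that an ample Cartier divisor on a projective toric variety is $k$-jet ample once the edges of its polytope have length at least $k+\Gamma_X$, where $\Gamma_X$ depends only on the singularities. We prove it by exhibiting the sections. Take an invariant affine chart $U$ around one of the $x_i$, and say that the multiplicities of the points in $U$ add up to $a+1$. The monomials of order at most $a$ at the fixed point of $U$ span all the required jets in $U$. They also extend to $X$ and vanish to order at least $k-a$ at \emph{every} point outside $U$. Since $k-a$ is the total multiplicity of the remaining points, this solves the problem.

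\subsection{Earlier results and proofs}

Ewald and Wessels \cite{EW91} proved that edges of length at least $n-1$ give very ampleness in dimension $n\geq2$. Payne \cite{Pay06} measured lattice points of a singular cone by the weight function used below, in his proof of Fujita's very ampleness conjecture for toric varieties. Di Rocco \cite{DR99} proved the criterion for all $k$ on smooth toric varieties, where $\Gamma_X=0$. She first reduces to jets at fixed points, and so do Di Rocco, Jabbusch and Smith for toric vector bundles \cite[Theorem 6.5]{DJS18}.

The only earlier proof that we know in the singular case is that of \cite{GZ}. It makes the same reduction, applying Borel's fixed point theorem to the locus in $X^{k+1}$ where \eqref{eq.evaluation} fails to be onto. It then treats one fixed point and several fixed points in turn. The latter splits into two cases, and uses simplicial subcones and the faces of a polytope visible from a vertex. The condition on the Seshadri constant is handled separately in \cite[Section 6]{GZ}, by a semi-continuity theorem that rests on openness of ampleness in a family of blowups and on a formula of Ito \cite{Ito14}.

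Here the fixed point reduction and the case analysis give way to one vanishing statement, Proposition~\ref{prop.vanishing}, which is the new ingredient. The Seshadri constant is found by applying the edge criterion to multiples of $D$, so semi-continuity and Ito's formula are not needed either. Apart from basic algebraic geometry, we use only linear programming duality and the toric dictionary recalled in Section~\ref{sub.notation}.

\subsection{The main results on $k$-jet ampleness}\label{sub.results}

The three statements below are due to Gonz\'alez and Zhu. The constant $\Gamma_X$ is given in Definition~\ref{def.gamma}, and higher concavity and Seshadri constants in Definition~\ref{def.concavity}.

\begin{theorem}[{\cite[Theorem 1.2]{GZ}}]\label{thm.main}
For an ample Cartier $T$-divisor $D$ on a projective toric variety $X$ and an integer $k\geq0$, the following are equivalent, and they imply that $D$ is $k$-jet ample.
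\begin{enumerate}
\item The degree of $D$ on every complete invariant curve is at least $k+\Gamma_X$.
\item No edge of $P_D$ has lattice length less than $k+\Gamma_X$.
\item The support function $\psi_D$ is $(k+\Gamma_X)$-concave.
\item $\varepsilon(D)\geq k+\Gamma_X$.
\end{enumerate}
\end{theorem}

There is a version that mentions only the dimension.

\begin{corollary}[{\cite[Corollary 1.3, Theorem 1.6]{GZ}}]\label{cor.dimension}
If $n=\dim X\geq2$, then Theorem~\ref{thm.main} holds with $n-2$ in place of $\Gamma_X$. In particular, $mD$ is $k$-jet ample for all $m\geq k+n-2$. The number $n-2$ cannot in general be replaced by $n-3$.
\end{corollary}

As in \cite{GZ}, both come from a finer statement with one hypothesis for each vertex $v$ of $P_D$. Let $L_v$ be the least lattice length of an edge at $v$, and let $\Gamma_v$ be the constant that Definition~\ref{def.gamma} attaches to the cone of $P_D$ at $v$.

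\begin{theorem}[{\cite[Theorem 1.7]{GZ}}]\label{thm.vertex}
An ample Cartier $T$-divisor $D$ on a projective toric variety is $k$-jet ample provided that $L_v\geq k+\Gamma_v$ at every vertex $v$ of $P_D$.
\end{theorem}

In \cite[Section 4]{GZ}, Theorem~\ref{thm.vertex} is combined with results of Fujino and Payne to obtain Fujita's conjectures for $k$-jets on toric varieties. We do not repeat that application.

\subsection{Plan of the article}
Section~\ref{sec.jets} contains the proofs of the results above. Section~\ref{sec.example} recalls the example that shows sharpness. Section~\ref{sec.equivalence} supplies the equivalence of the four conditions in Theorem~\ref{thm.main}.

\subsection{Notation and conventions}\label{sub.notation}

The ground field $\Bbbk$ is algebraically closed, of any characteristic, and points are closed. Cones are rational, polyhedral and strictly convex. We fix a normal projective toric variety $X$ of dimension $n\geq1$, with torus $T$, character lattice $M$ and dual lattice $N$. We also fix an ample Cartier $T$-divisor $D$, with lattice polytope $P=P_D\subseteq M_{\mathbb R}$. Two vertices of $P$ are \emph{neighbors} if an edge joins them. Their difference is then $\ell e$ with $e\in M$ primitive and $\ell>0$, and $\ell$ is the \emph{lattice length} of the edge. For a vertex $v$ put
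\[
Q_v=\cone(P-v),\qquad S_v=Q_v\cap M,\qquad U_v=\Spec\Bbbk[S_v].
\]
The rays of $Q_v$ point along the edges at $v$. We use the following standard facts; see \cite[Sections 1.5, 3.1, 3.4]{Ful93} for the first two and \cite[Lemma 2]{Pay06} for the third.
\begin{itemize}
\item[(T1)] The maximal cones of the fan are the duals $Q_v^\vee$, so the $U_v$ cover $X$. On $Q_v^\vee$ the support function is $\psi_D=\langle v,\cdot\rangle$. The space $H^0(X,\CO_X(D))$ has a basis $s_u$, $u\in P\cap M$. Over $U_v$ the section $s_v$ generates $\CO_X(D)$, and $s_u=\chi^{u-v}s_v$.
\item[(T2)] Orbits correspond to faces of $P$. A point $y$ in the orbit of the face $F$ lies in $U_w$ if and only if $w\in F$. In that case, for $h\in S_w$, we have $\chi^h(y)\neq0$ if and only if $h\in\cone(F-w)$.
\item[(T3)] Complete invariant curves $C$ correspond to edges of $P$, and $D\cdot C$ is the lattice length of the edge.
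\end{itemize}

\section{Generation of jets on toric varieties}\label{sec.jets}

We first recall the constants. We then study monomials of low order inside and outside one chart, and deduce the results of Section~\ref{sub.results}.

\subsection{Weight, order and the constants $\Gamma_Q$ and $\Gamma_X$}

\begin{definition}[{\cite[Section 2.1]{GZ}}]\label{def.gamma}
Let $Q\subseteq M_{\mathbb R}$ be a cone whose rays have primitive generators $e_1,\ldots,e_m$. The \emph{weight} of $u\in Q$ is
\[
W(u)=\max\Bigl\{\sum a_i \Bigm| u=\sum a_ie_i,\ a_i\geq0\Bigr\}.
\]
The \emph{order} $\ord(u)$ of $u\in Q\cap M$ is the largest $j$ such that $u$ is a sum of $j$ nonzero elements of $Q\cap M$. Equivalently, it is the largest $j$ with $\chi^u\in\fm^j$, where $\fm$ is the monomial maximal ideal of $\Bbbk[Q\cap M]$. Weight and order are finite because $Q$ is strictly convex. Set
\[
\Gamma_Q=\max\Bigl\{W(p)-\ord(p)\Bigm| p=\sum a_ie_i\in M,\ 0\leq a_i<1\Bigr\}\geq0 .
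\]
For $Q=Q_v$ we write $W_v$, $\ord_v$ and $\Gamma_v$. Finally, $\Gamma_X=\max_v\Gamma_v$.
\end{definition}

Linear programming duality \cite[Section 7.4]{Sch86} says that $W(u)$ is the minimum of $\lambda(u)$ over the linear functions $\lambda$ on $M_{\mathbb R}$ with all $\lambda(e_i)\geq1$. Thus, for each $u\in Q$, there is a linear function $\lambda$ with
\begin{equation}\label{eq.duality}
\lambda\geq W\ \text{on }Q,\qquad \lambda(u)=W(u).
\end{equation}

The proof of Theorem~\ref{thm.vertex} uses $\Gamma_Q$ only through the next inequality, which is \cite[Remark 2.4]{GZ}.

\begin{lemma}\label{lem.weight}
For all $u\in Q\cap M$ we have $W(u)\leq\ord(u)+\Gamma_Q$.
\end{lemma}

\begin{proof}
Write $u=\sum a_ie_i$ with $a_i\geq0$ and $\sum a_i=W(u)$. Put $d=\sum\lfloor a_i\rfloor$ and $p=u-\sum\lfloor a_i\rfloor e_i$. Then
\[
W(u)\leq d+W(p)\leq d+\ord(p)+\Gamma_Q\leq\ord(u)+\Gamma_Q.\qedhere
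\]
\end{proof}

The following bound is needed for Corollary~\ref{cor.dimension} alone. It is derived in \cite[Lemma 2.6]{GZ} from the theorem of Ewald and Wessels. We prove it directly, by a variant of the arguments for that theorem in \cite{EW91,LTZ93}.

\begin{lemma}\label{lem.bound}
If $\dim Q=n\geq2$, then $\Gamma_Q\leq n-2$.
\end{lemma}

\begin{proof}
Let $G$ be the set of nonzero lattice points of $\conv(0,e_1,\ldots,e_m)$, and let $u\in Q\cap M$. The expressions $u=\sum_{g\in G}a_gg$ with $a_g\geq0$ form a polytope. Choose a vertex of it that maximizes $A=\sum a_g$. Then $A\geq W(u)$, and at most $n$ of the $a_g$ are nonzero. It suffices to show that $A\leq\ord(u)+n-2$, which is clear if all $a_g$ are integers.

Otherwise $\ord(u)\geq1+\sum\lfloor a_g\rfloor$. Put $b_g=\lceil a_g\rceil-a_g$, so that $q=\sum b_gg$ is a nonzero lattice point. If $\sum b_g<1$, then $q\in G$, and for small $\delta>0$ the expression $u=\delta q+\sum(a_g-\delta b_g)g$ contradicts the maximality of $A$. Hence $\sum b_g\geq1$, and
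\[
A\leq\sum\lceil a_g\rceil-1\leq\sum\lfloor a_g\rfloor+n-1\leq\ord(u)+n-2.\qedhere
\]
\end{proof}

\subsection{Generation of jets inside one chart}

On affine space, polynomials of degree at most $a$ solve interpolation problems of total order $a+1$. The familiar division argument for this works on any cone.

\begin{lemma}\label{lem.interpolation}
Let $y_0,\ldots,y_a$ be points of $U_v$, not necessarily distinct. The monomials $\chi^h$ with $\ord_v(h)\leq a$ span $\Bbbk[S_v]/\fm_{y_0}\cdots\fm_{y_a}$.
\end{lemma}

\begin{proof}
If $\ord_v(h)>a$, write $h=h_0+\cdots+h_a$ with $h_i\in S_v$ nonzero. Then
\[
\prod_{i=0}^a\bigl(\chi^{h_i}-\chi^{h_i}(y_i)\bigr)\in\fm_{y_0}\cdots\fm_{y_a}.
\]
Expanding the product shows that $\chi^h$ is congruent to a linear combination of monomials whose exponents are proper subsums of $h_0+\cdots+h_a$. These have smaller order than $h$, and we conclude by induction on the order.
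\end{proof}

\subsection{Vanishing of jets outside the chart}

We need a simple observation on convex combinations. Versions of it appear in the proofs of \cite[Proposition 2.14 and Lemma 2.15]{GZ}.

\begin{lemma}\label{lem.convex}
Let $v$ be a vertex of $P$.
\begin{itemize}
\item[(a)] If $h\in Q_v$ and $W_v(h)\leq L_v$, then $v+h$ is a convex combination of $v$ and its neighbors.
\item[(b)] Every vertex $z\neq v$ of $P$ satisfies $W_v(z-v)\geq L_v$.
\end{itemize}
\end{lemma}

\begin{proof}
The neighbors of $v$ are $v+\ell_ie_i$, with $e_i$ primitive and $\ell_i\geq L_v$. If $h=\sum a_ie_i$ with $a_i\geq0$, then
\[
v+h=\Bigl(1-\sum\frac{a_i}{\ell_i}\Bigr)v+\sum\frac{a_i}{\ell_i}\,(v+\ell_ie_i).
\]
The coefficient of $v$ is at least $1-W_v(h)/L_v$, which proves (a). It is positive if $W_v(h)<L_v$, and then $v+h$ cannot be a vertex other than $v$. This proves (b).
\end{proof}

We come to the main step. The linear function of \eqref{eq.duality} selects a chart around the given point $y$, and the same function then bounds the order of vanishing in that chart.

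\begin{proposition}\label{prop.vanishing}
Assume that $L_w\geq k+\Gamma_w$ for every vertex $w$, and write $k=a+b$ with integers $a,b\geq0$. Let $v$ be a vertex, and let $u\in v+S_v$ satisfy $\ord_v(u-v)\leq a$. Then $u\in P$, and $s_u$ lies in $\fm_y^{\,b}\,\CO_X(D)$ for every point $y\in X\smallsetminus U_v$.
\end{proposition}

\begin{proof}
Translate $P$ so that $v=0$. By Lemma~\ref{lem.weight}, $W_v(u)\leq a+\Gamma_v\leq L_v-b$, so $u\in P$ by Lemma~\ref{lem.convex}(a). By \eqref{eq.duality} and Lemma~\ref{lem.convex}(b), there is a linear function $\lambda$ with
\begin{equation}\label{eq.lambda}
\lambda(u)\leq L_v-b,\qquad\lambda(z)\geq L_v\ \text{ for all vertices }z\neq v.
\end{equation}

Let $F$ be the face whose orbit contains $y$, and let $w$ be a vertex of $F$ at which $\lambda|_F$ is smallest. By (T2), $y\in U_w$, and so $w\neq v$. Write $u-w$ as a sum of as many nonzero elements of $S_w$ as possible. Let $j$ be the number of summands outside $\cone(F-w)$, and let $h$ be their sum. Then:
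\begin{itemize}
\item $\chi^{u-w}\in\fm_y^{\,j}$, by (T2);
\item $\ord_w(h)=j$, since the decomposition of $u-w$ cannot be lengthened;
\item $\lambda(w+h)\leq\lambda(u)$, since $\lambda\geq0$ on $\cone(F-w)$.
\end{itemize}
As $s_u=\chi^{u-w}s_w$ on $U_w$, it remains to prove that $j\geq b$.

Suppose that $j<b$. By Lemma~\ref{lem.weight}, $W_w(h)\leq j+\Gamma_w\leq L_w$. So Lemma~\ref{lem.convex}(a) gives a convex combination $w+h=\sum_z t_zz$ of the vertices of $P$ in which $t_z=0$ unless $z$ is $w$ or a neighbor of $w$. By \eqref{eq.lambda},
\[
L_v-b\geq\lambda(w+h)\geq(1-t_v)L_v,
\]
that is, $t_vL_v\geq b>0$. Hence $v$ is a neighbor of $w$, and $v-w=\ell e$ with $e\in S_w$ primitive and $\ell\geq L_v$. The lattice point
\[
h-be=(t_v\ell-b)\,e+\sum_{z\neq v}t_z(z-w)
\]
then lies in $Q_w$. Therefore $j=\ord_w(h)\geq b$, a contradiction.
\end{proof}

\subsection{Proofs of the main results}

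\begin{proof}[Proof of Theorem~\ref{thm.vertex}]
We show that the image of \eqref{eq.evaluation} contains the $i$-th summand, for each $i$. Choose a vertex $v$ with $x_i\in U_v$, and define $a,b\geq0$ by
\[
a+1=\sum_{x_j\in U_v}k_j,\qquad b=\sum_{x_j\notin U_v}k_j .
\]
Then $a+b=k$. By Proposition~\ref{prop.vanishing}, each $h\in S_v$ of order at most $a$ gives a global section $s_{v+h}=\chi^hs_v$, which maps to zero in every summand with $x_j\notin U_v$. Apply Lemma~\ref{lem.interpolation} to the points $x_j\in U_v$, each repeated $k_j$ times. Together with the Chinese remainder theorem, it shows that the images of these sections span the direct sum of the summands with $x_j\in U_v$. The $i$-th summand is one of these.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
Condition (2) gives $L_v\geq k+\Gamma_v$ for all $v$, so Theorem~\ref{thm.vertex} applies. The four conditions are equivalent by Proposition~\ref{prop.equivalence} below, whose proof uses only Theorem~\ref{thm.vertex} from this section.
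\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor.dimension}]
The modified conditions are equivalent by Proposition~\ref{prop.equivalence}, and they imply the original ones by Lemma~\ref{lem.bound}. The edges of $P_{mD}=mP$ have length at least $m$, which gives the claim on multiples (the case $m=k=0$ is trivial). Sharpness is Example~\ref{ex.sharp}.
\end{proof}

\section{An example}\label{sec.example}

For completeness we verify the sharpness example of \cite[Example 3.1]{GZ}, which is modeled on one in \cite{EW91}.

\begin{example}\label{ex.sharp}
Let $n\geq2$ and $k\geq1$, with $m=k+n-3\geq1$, and take an integer $r>n-2$. Let $P\subseteq\mathbb R^n$ be the convex hull of $0$, the first $n-1$ standard basis vectors, and $(1,\ldots,1,r)$. Put $u=(k,1,\ldots,1)\in S_0$.

The coordinates of an element of $S_0$ are nonnegative, and they are all positive if the last one is. So in any decomposition of $u$ into nonzero elements of $S_0$, one summand is $(c,1,\ldots,1)$ with $c\geq1$, and the others lie on the first axis. Hence $\ord_0(u)\leq k$, and $\chi^u$ belongs to the monomial basis of $\Bbbk[S_0]/\fm^{k+1}$. On the other hand, the linear function $\xi_1+\cdots+\xi_{n-1}-\frac{n-2}{r}\xi_n$ is at most $m$ on $mP$, and takes the value $m+1-\frac{n-2}{r}>m$ at $u$. Thus $u\notin mP$, and $mD$ is not $k$-jet ample, although all edges of $mP$ have length at least $k+n-3$.
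\end{example}

\section{Higher concavity and Seshadri constants}\label{sec.equivalence}

We show that the four conditions in Theorem~\ref{thm.main} all bound the length of a shortest edge.

\begin{definition}[{\cite[Definitions 5.4 and 6.1]{GZ}}]\label{def.concavity}
(a) Let $\sigma,\sigma'$ be maximal cones of the fan with a common facet $\tau$, and let $v$ be the vertex of $P$ that corresponds to $\sigma$. Let $\nu$ be the primitive generator of a ray of $\sigma'$ not in $\sigma$. Let $s$ be the index of the subgroup generated by $\nu$ in $N/(N\cap\mathbb R\tau)\cong\mathbb Z$, where $\mathbb R\tau$ is the span of $\tau$. For rational $c\geq0$, the function $\psi_D$ is \emph{$c$-concave} if
\[
\langle v,\nu\rangle\geq\psi_D(\nu)+cs
\]
for all such $\sigma$, $\sigma'$ and $\nu$.

(b) Let $\pi$ be the blowup of $X$ at a point $p$, and let $E$ be the Cartier divisor cut out by $\fm_p$ on the blowup. Then $\varepsilon(D;p)$ is the largest real $t\geq0$ such that $\pi^*D-tE$ is nef. The \emph{Seshadri constant} of $D$ is $\varepsilon(D)=\inf_p\varepsilon(D;p)$.
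\end{definition}

The idea of computing Seshadri constants from the jets of multiples is Demailly's \cite[Theorem 6.4]{Dem92}. See \cite{FM} for singular points, and \cite{DR99} and \cite[Section 4.2]{Primer} for smooth toric varieties. We need only the easy direction, and include its proof.

\begin{proposition}[{\cite[Proposition 5.9]{GZ}}]\label{prop.equivalence}
Let $L$ be the least lattice length of an edge of $P$. Then:
\begin{itemize}
\item[(a)] $L$ is the least degree of $D$ on a complete invariant curve;
\item[(b)] $\psi_D$ is $c$-concave if and only if $c\leq L$;
\item[(c)] $\varepsilon(D)=L$.
\end{itemize}
\end{proposition}

\begin{proof}
Part (a) is (T3).

For (b), keep the notation of the definition, and let $v'$ be the vertex that corresponds to $\sigma'$. Then $v-v'=\ell e$, where $\ell$ is the length of the edge dual to $\tau$ and $e$ is primitive. The function $e$ vanishes on $\tau$ and is positive at $\nu$. Being primitive, it identifies $N/(N\cap\mathbb R\tau)$ with $\mathbb Z$, so $s=\langle e,\nu\rangle$. Hence $\langle v,\nu\rangle-\psi_D(\nu)=\langle v-v',\nu\rangle=\ell s$, and the defining inequality reads $\ell\geq c$.

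For (c), first take an invariant curve $C$ of degree $L$ and a point $p\in C$. The strict transform $\widetilde C$ meets $E$ and is not contained in it, so $E\cdot\widetilde C\geq1$. If $t\geq0$ and $\pi^*D-tE$ is nef, then $0\leq(\pi^*D-tE)\cdot\widetilde C\leq L-t$. Thus $\varepsilon(D)\leq L$.

Now let $p$ be any point. Put $\gamma=\lceil\Gamma_X\rceil$, take an integer $m>\gamma$, and set $k=mL-\gamma$. By Theorem~\ref{thm.vertex}, $\mathcal L=\CO_X(mD)$ is $k$-jet ample. So $H^0(X,\mathcal L)$ maps onto $\mathcal L/\fm_q\fm_p^k\mathcal L$ for every point $q$, including $q=p$. Taking preimages of the subspace $\fm_p^k\mathcal L/\fm_q\fm_p^k\mathcal L$, we see that $H^0(X,\fm_p^k\mathcal L)$ maps onto it. By Nakayama's lemma, $\fm_p^k\mathcal L$ is globally generated. Its pullback under $\pi$ surjects onto $\CO(m\pi^*D-kE)$, which is therefore globally generated, hence nef. This gives $\varepsilon(D;p)\geq L-\gamma/m$. Letting $m$ grow, we get $\varepsilon(D;p)\geq L$.
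\end{proof}

\end{document}
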